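# The Efficient Rate of Sparse Gaussian Mixtures in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how accurately the mean matrix of a sparse Gaussian mixture can be estimated in polynomial time when the covariances are unknown and the number of clusters grows. With $n$ observations, $p$ features, $s$ informative features and $K$ clusters, least squares has risk of order $s\log p+sK+n\log K$. We show that the efficient rate is instead

$$n\cdot\min_{t\ge1}\Big\{K^{1/t}+s\,(K/n)^{1/(2t)}\Big\},$$

up to polylogarithmic factors in the second term only. An adaptive polynomial-time estimator attains this rate without any separation condition, for arbitrary bounded cluster-specific covariances. We prove matching lower bounds for low-degree polynomials and statistical query algorithms at every polynomial sample size, for $s$ below $\sqrt p$ and $K\le n^{1/3}$. The same quantity is the threshold on the squared separation for efficient clustering. With a common covariance, the bounds match up to $n\approx s^6/K$, and the term $n\log K$ stays out of reach at every polynomial sample size.

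## 1 Introduction

In many clustering problems, such as the search for cell types in gene expression data, only a few of the measured features distinguish the clusters. Yao, Xie and Xu (2022) modeled this by a Gaussian mixture with jointly sparse centers, an unknown covariance of bounded spectrum, and a growing number of clusters. For $K\log n\lesssim\log p$ they obtained the minimax rate $s\log p+n\log K$ for the mean matrix. Because their constrained maximum likelihood estimator is intractable, they proposed a spike-and-slab posterior and a Gibbs sampler. They gave no bound on the sampler's running time, so the question of which rate can be computed remained open.

For isotropic noise, much is known. With two clusters there is evidence of a barrier at squared separation $s/\sqrt n$ (Brennan and Bresler, 2020; Löffler et al., 2022). Even et al. (2025) extended the low-degree bound to general $K$ and matched it for well-spread signals; see also Carpentier and Verzelen (2026). With enough samples, Liu and Li (2022) cluster in polynomial time at nearly the statistical separation.

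For unknown covariances, the picture is only qualitative. Hopkins and Li (2018) and Kothari et al. (2018) cluster at separation $K^\epsilon$ from $p^{O(1/\epsilon)}$ samples. Diakonikolas et al. (2022) gave a sparse list-decoding analogue with error $K^{O(1/t)}$ from $K(s\log p)^{O(t)}$ samples. The closest work to ours is Diakonikolas et al. (2023). They proved a statistical query lower bound $p^{\Omega(1/\epsilon)}$, with the exact exponent only for $\epsilon=1/2$. Unspecified constants in these exponents leave the efficient rate undetermined up to powers of $K$ and $s$.

This paper determines the rate, through three contributions. First, we construct mixtures of $K$ well-conditioned Gaussians that match $2t-1$ moments of pure noise while their means have squared norm of order $K^{1/(t-1)}$. These give the lower bound. Second, we give an estimator with the matching risk, which needs neither $s$ nor $K$. Its main component is a moment program with a Frobenius constraint, which yields the correct joint dependence on $s$, $K$ and $n$. Third, we obtain the corresponding threshold for clustering.

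Our lower bounds hold unconditionally in the low-degree and statistical query models. They are evidence, not proof, of hardness for all polynomial-time algorithms.

Section 2 presents the model and the two bounds. Section 3 derives the efficient rate and the clustering threshold, and Section 4 lists what remains open. All proofs are in the appendices.

**Notations.** We write $\ell=\log(np)$ and assume $np\ge3$. Constants $c,C>0$ depend only on the fixed parameters $t,T,\eta$ and may change between lines. For vectors, $\|\cdot\|$ is the Euclidean norm and $v_U$ is the restriction to $U$. For matrices, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. A symmetric tensor $X$ of order $2t$ is also viewed as a square matrix, which defines $X\succeq0$ and $\operatorname{tr}X$; $\|X\|_1$ is its entrywise norm.

We write $f\le_{\rm sos}g$ if $g-f$ is a sum of squares. A pseudo-expectation of degree $r$ is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $r$, with $\tilde{\mathbb E}1=1$, that is nonnegative on squares. It satisfies $f=0$ if it annihilates all multiples of $f$ of degree at most $r$. As usual, a semidefinite program of polynomial size counts as polynomial time.

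## 2 Model

### 2.1 Gaussian mixture model and clustering

We observe $Y=[Y_1,\dots,Y_n]\in\mathbb R^{p\times n}$, where

$$Y_i=\mu_{z_i}+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\Sigma_{z_i})\ \text{independently},\qquad z_i\in[K].$$

The target is the mean matrix $M$, with columns $M_i=\mu_{z_i}$. Let $\Theta(s,K)$ be the set of parameters for which all centers vanish outside a common set $S$ with $|S|\le s$, and $\Sigma_k\preceq2I$ for all $k$. Labels, cluster sizes and the magnitudes of the centers are arbitrary.

Let $\Theta_0(s,K)$ be the subset with a common covariance. Up to scaling, it contains the parameter space of Yao et al. (2022), who list cluster-specific covariances as a direction for future work.

The mean matrices lie in a union of $\binom psK^n$ subspaces of dimension at most $sK$. The usual union bound therefore shows that least squares has risk $O(s\log p+sK+n\log K)$ on all of $\Theta(s,K)$.

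### 2.2 Computational lower bound

We use two models of computation.

- A *degree-$D$ estimator* is a matrix of polynomials of degree at most $D$ in $Y$. Degree slightly above $\log p$ is the customary proxy for polynomial time (Schramm and Wein, 2022).
- A *statistical query (SQ) algorithm* accesses a mixture $P$ through the oracle VSTAT($n$) of Feldman et al. (2017). On a query $\phi:\mathbb R^p\to[0,1]$ with $a=\mathbb E_P\phi$, the oracle returns any number within $\max\{1/n,\sqrt{a(1-a)/n}\}$ of $a$. The algorithm outputs a map $f:\mathbb R^p\to\mathbb R^p$. Its risk per observation is $\mathbb E\|f(Y_1)-\mu_{z_1}\|^2$.

**Theorem 2.1.** *Fix $t\ge1$ and $\eta\in(0,1/2)$. There are $c,C$ such that the following holds for all large $s$. Suppose that $C\le K\le s\le p^{1/2-\eta}$, $n\le s^{1/\eta}$, $1\le D\le s^{\eta/4}$, and*

$$0<m\le\min\Big\{cK^{1/(t-1)},\ \ s(K/n)^{1/(2t)}(D\log s)^{-C},\ \ s^{1-\eta}\Big\},\tag{1}$$

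*where the first term is dropped if $t=1$.*

1. *There is a prior on $\Theta(s,K)$ with $\mathbb E\|M\|_F^2=nm/2$ under which every degree-$D$ estimator has Bayes risk at least $(1-o(1))nm/2$.*
2. *Every SQ algorithm with at most $p^D$ queries has risk at least $m/5$ per observation, for some mixture in the model and some valid oracle.*

*The instances have bounded mean entries and covariance spectra in $[1/2,3/2]$. For $t\le3$ they have a common covariance. For $t\ge4$, both conclusions hold with a common covariance if the first two terms of (1) are replaced by $cK^{1/(2t-1)}$ and $sn^{-1/(2t)}(D\log s)^{-C}$.*

Hiding a moment-matching mixture in noise goes back to Diakonikolas et al. (2017). The difficulty is to match moments with as few components as possible. The random construction of Diakonikolas et al. (2023) spends about one component per moment, whereas the sharp rate needs the square root of that number.

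Binary BCH codes have the right size, as in the cubature formulas of Kuperberg (2006). However, they reproduce the moments of random signs rather than of a Gaussian. We repair this by letting the covariance depend quadratically on the code bits. A moment of order $r$ then still has degree at most $r$ in the bits, so the code need not grow.

### 2.3 Upper bound and a polynomial-time estimator

Fix an integer $T$, and rescale so that $\Sigma_k\preceq I$. Assign each observation independently and uniformly to one of three folds $I_1,I_2,I_3$. We describe how $I_3$ is denoised; the folds are then rotated. Steps 1 and 2 are run for every triple $(t,s,K)\in[T]\times[p]\times[n]$. Each run produces a dictionary of candidate centers with penalties. Below, $C_t$ is a sufficiently large constant.

**Step 1 (screening).** Let $\lambda=\sqrt{8\ell}$ and $\widehat{\mathcal T}=|I_1|^{-1}\sum_{i\in I_1}Y_i^{\otimes2t}$. Put

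$$\delta=C_t\ell^{2t}n^{-1/2},\qquad\gamma_t=2^{2t-1}(2t-1)!!,\qquad\tau_0=2(\gamma_t\sqrt K+s^t\delta).$$

Set $\omega_j=1$ if $\max_{i\in I_1}|Y_{ji}|>2\lambda$, and $\omega_j=0$ otherwise. With $U=\{j:\omega_j<1\}$, solve

$$\max\ \langle X,\widehat{\mathcal T}\rangle\quad\text{subject to}\quad X\succeq0,\quad\|X\|_F\le1,\quad\operatorname{tr}X\le\sqrt K,\quad\|X\|_1\le s^t,\tag{2}$$

over symmetric tensors supported on $U^{2t}$. If the value is at most $\tau_0$, return $\hat S=U^c$. Otherwise let $y_j=\sum_{j_2,\dots,j_{2t}}X_{jj_2\cdots j_{2t}}^2$, add to $\omega$ the largest multiple of $y$ that keeps $\omega\le1$, and repeat.

**Step 2 (candidates).** Restrict the observations of $I_2$ to $\hat S$, and write $d=|\hat S|$ and $N=|I_2|$.

If $t=1$, apply a constant-factor $K$-means algorithm (Kanungo et al., 2004) to the columns of their best rank-$K$ approximation. Each center gets penalty $16\log(2K)$.

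If $t\ge2$, do the following for each power of two $a\le N$. Put $B_a=C_t(1+d^t\ell^{t+1}/a)$ and $r_a=(2\cdot4^tB_aN/a)^{1/(2t)}$. Consider pseudo-expectations of degree $4t+4$ in variables $(w,\nu,Q)$ that satisfy

$$w_i^2=w_i,\qquad\sum_iw_i=a,\qquad\sum_iw_i\langle Y_i-\nu,v\rangle^{2t}+\|Qv^{\otimes t}\|^2=aB_a\|v\|^{2t}.\tag{3}$$

The last equation is imposed coefficientwise in $v$. If there is none, skip $a$. Otherwise minimize $\sum_ix_i^2$, where $x_i=\tilde{\mathbb E}w_i$, and place mass $x_i$ at $\hat\nu_i=\tilde{\mathbb E}[w_i\nu]/x_i$.

Among the points $\hat\nu_i$ whose $2r_a$-ball has mass at least $a^2/(2N)$, keep a maximal set with pairwise distances above $4r_a$. Each kept point gets penalty $32\log(4N/a)$. All candidates are extended by zero outside $\hat S$.

**Step 3 (assignment).** Add to each dictionary every vector $\nu\in\mathbb R^p$, at penalty $48(\|\nu\|_0+1)\log(ep)$. Choose one dictionary, and from it a vector $\hat M_i$ for each $i\in I_3$, to minimize

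$$\sum_{i\in I_3}\big\{\|Y_i-\hat M_i\|^2+\operatorname{pen}(\hat M_i)\big\}.$$

Minimizing over the added vectors amounts to hard thresholding.

**Theorem 2.2.** *The estimator $\hat M$ does not depend on $s$ or $K$ and is computable in time $(np)^{O(T^2)}$. For all $s\ge1$ and $K\le n^{1/3}$,*

$$\sup_{\Theta(s,K)}\mathbb E\|\hat M-M\|_F^2\le Cn\min_{t\le T}\Big\{K^{1/t}+\ell^2s\,(K/n)^{1/(2t)}\Big\}.$$

The key to Step 1 is that the moment tensor of the centers has rank at most $K$ as a matrix. Its trace is therefore at most $\sqrt K$ times its Frobenius norm, which is the argument behind the bound of Welch (1974). Program (2) tests all $K$ centers at once through this tensor. Testing one sparse direction at a time, in the manner of d'Aspremont et al. (2007), would give $K^2$ in place of $K$ in the second term.

Step 2 adapts the list-decoding method of Karmalkar et al. (2019) and Raghavendra and Yau (2020). Step 3 is penalized model selection (Birgé and Massart, 2001).

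## 3 Theoretical Properties

### 3.1 The efficient rate

We let $s\to\infty$ with $\eta\in(0,1/2)$ fixed, and assume the following.

**Assumption 1.** (Sparsity) $s\le p^{1/2-\eta}$ and $\log p=s^{o(1)}$.

**Assumption 2.** (Polynomial sample size) $s^\eta\le n\le s^{1/\eta}$.

**Assumption 3.** (Number of clusters) $K_0\le K\le\min(s^{1-\eta},n^{1/3})$, for a constant $K_0(\eta)$.

These assumptions allow $K$ to be constant or polynomially large, and $p$ to be superpolynomial in $n$. Define

$$\rho(a)=\min_{t\ge1}\big\{K^{1/t}+a\,s(K/n)^{1/(2t)}\big\}.$$

**Theorem 3.1.** *Suppose Assumptions 1–3 hold and $1\le D=s^{o(1)}$.*

1. *A polynomial-time estimator has risk at most $Cn\rho(\ell^2)$ on $\Theta(s,K)$.*
2. *Degree-$D$ estimators, and SQ algorithms with $p^D$ queries, have worst-case risk per observation at least $c\rho((D\log s)^{-C})$ on $\Theta(s,K)$.*
3. *The bound in part 2 holds on $\Theta_0(s,K)$ if $nK\le s^{6-\eta}$. For every $n$, the risk per observation on $\Theta_0(s,K)$ in these two models is at least $cK^c$.*

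**Remark 1.** The rate is a staircase in $n$. In the table, $j\ge1$, and the boundaries hold up to logarithmic factors.

| Sample size | Efficient risk per observation |
|---|---|
| $n\ll s^2/K$ | $s\sqrt{K/n}$ |
| $s^{2j}/K\ll n\ll s^{2j+2}/K^{1+2/j}$ | $K^{1/j}$ |
| $s^{2j+2}/K^{1+2/j}\ll n\ll s^{2j+2}/K$ | $s(K/n)^{1/(2j+2)}$ |

On each plateau the bounds agree up to a constant. There, additional data do not improve the rate until the next even moment becomes estimable.

**Remark 2.** Part 3 applies to the parameter space of Yao et al. (2022). As $K$ grows, the term $n\log K$ becomes a power of $K$ times $n$. This is consistent with contraction of their exact posterior. It shows that no low-degree or SQ approximation of the posterior mean can attain that term.

### 3.2 Mis-clustering error

Let $\Delta=\min_{k\ne k'}\|\mu_k-\mu_{k'}\|$. Let $n_{\min}$ and $n_{\max}$ be the extreme cluster sizes. Let $d_H$ be the fraction of wrong labels, minimized over permutations.

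**Theorem 3.2.** *Suppose the conditions of Theorem 3.1 hold.*

1. *Let $\hat z$ come from a constant-factor $K$-means algorithm applied to the columns of $\hat M$. Then*
$$\mathbb E\,d_H(\hat z,z)\le C\,\frac{n_{\max}}{n_{\min}}\cdot\frac{\rho(\ell^2)}{\Delta^2}.$$
2. *There is a random mixture in the model, with weights of order $1/K$ and $\Delta^2\ge c\rho((D\log s)^{-C})$, that has the following property. For any SQ algorithm with $p^D$ queries there is a valid oracle under which its output classifier assigns equal labels to same-cluster pairs and to different-cluster pairs with probabilities that differ by $o(1)$.*

For balanced clusters, the threshold on the $j$-th plateau is therefore $\Delta^2\asymp K^{1/j}$, whereas statistically $\Delta^2\asymp\log K$ suffices there. For sparse mixtures with cluster-specific covariances, this determines the constants in the exponents discussed in Section 1.

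## 4 Discussion

We have determined the efficient rate for sparse mixtures with unknown bounded covariances. Three questions remain.

First, with a common covariance our exponents need not match beyond $n\approx s^6/K$. Our argument would need positive Gaussian cubature formulas of degree $2t-1$ in dimension $q$ with $O(q^{t-1})$ nodes. This optimal order is known for signed weights (Dillon, 2025), but to our knowledge it is open for positive weights when $t\ge4$.

Second, the lower bound does not cover $s>\sqrt p$, and the upper bound does not cover $K>n^{1/3}$.

Third, it would be valuable to extend the lower bound to all polynomial-time algorithms by a reduction.

## Appendix A. Proofs for Section 2

### A.1 Proof architecture

Lemmas A.1 and A.2 construct the hard mixture. Lemma A.3 shows that it looks like noise on every small set of features, which gives Theorem 2.1. Lemmas A.4–A.6 analyze the three steps of the estimator, which gives Theorem 2.2.

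We use the following published facts.

- **(F1)** If $F$ has degree $r$ in independent Gaussians or signs, then $\mathbb P(|F|>x\|F\|_{L^2})\le\exp(-c_rx^{2/r})$ for $x\ge C_r$ (O'Donnell, 2014, Chapter 9).
- **(F2)** Let $X_i$ be independent matrices of dimension $d'$ with $0\preceq X_i\preceq R'I$. With probability at least $1-\delta'$, we have $\|\sum X_i\|_2\le C\|\sum\mathbb EX_i\|_2+CR'\log(d'/\delta')$ (Tropp, 2012).
- **(F3)** For $t\ge2$, consider the binary code $\{(a_0+\operatorname{Tr}\sum_{i<t}a_ix^{2i-1})_{x\in\mathbb F_{2^k}}\}$. It has at most $2\cdot2^{k(t-1)}$ words, and its dual has distance at least $2t$. For large $k$, its nonzero words have weight at least $2^k/3$ (MacWilliams and Sloane, 1977, Chapter 9).
- **(F4)** For each $r$ and all large $N$, there are $N$ real numbers whose first $r$ empirical moments are those of $N(0,1)$ (Seymour and Zaslavsky, 1984).

We also use that nonnegative binary forms are sums of squares.

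### A.2 The hard mixture

**Lemma A.1.** *For every even $R\ge4$ there are $b\ge1$, a linear form $g$, and a multilinear quadratic form $h$ on $\{\pm1\}^b$ such that, for uniform $\zeta$,*

$$\mathbb E\exp\{xg(\zeta)+x^2h(\zeta)/2\}=e^{x^2/2}\{1+O(x^{R+1})\}.$$

*Proof.* For a pair $(g,h)$, let $\kappa_r$ be the coefficient of $x^r$ in the logarithm of the left side. The symmetry $\zeta\mapsto-\zeta$ kills odd $r$, and $\kappa_2=\mathbb Eg^2/2$. Let $\mathcal K\subset\mathbb R^{R/2-1}$ be the set of all vectors $(\kappa_4,\kappa_6,\dots,\kappa_R)$. It is closed under addition, by using disjoint bits. It is also closed under the scaling $\kappa_r\mapsto\lambda^r\kappa_r$.

Each $\kappa_r$ takes both signs. The pair $(\zeta_1,0)$ gives the coefficients of $\log\cosh x$, which are nonzero for even $r$ and negative when $4\mid r$. For $g=0$ and $h=\pm\{(\sum_i\zeta_i)^2/b-1\}$ with $b$ large, $\kappa_{2k}$ has sign $(\pm1)^k$, because the cumulants of $\chi_1^2$ are positive.

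Any nonzero linear functional is therefore negative somewhere on $\mathcal K$: choose the sign of its highest-order term and let $\lambda\to\infty$. Hence a finite subset of $\mathcal K$ positively spans the space. Rounding the coefficients shows that every point is within a bounded distance of $\mathcal K$.

Sums of $R/2-1$ scaled copies of $(\zeta_1,0)$ cover an open set, since the Jacobian at distinct positive scales is a Vandermonde determinant times nonzero factors. By addition, $\mathcal K$ contains arbitrarily large balls. Adding such a ball to the bounded-distance net gives $\mathcal K=\mathbb R^{R/2-1}$.

In particular, some pair cancels $(\zeta_1,0)$. Their sum has $\kappa_4=\dots=\kappa_R=0$ and $\mathbb Eg^2\ge1$. Rescale it so that $\mathbb Eg^2=1$. ∎

Fix an even $R\ge\max(2t,2/\eta^2)$, and put $\beta^2=Cm(\log s)/s$. Call a power series in $u\in\mathbb R^s$ *nearly one* if its constant term is $1$ and each coefficient of degree $r\in[1,R]$ has absolute value at most

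$$(\log s)^C(m/s)^{r/2}K^{-1/2}.$$

Up to changing $C$, products of such series are nearly one. So is $\exp(F-1)$ when $F$ is nearly one.

**Lemma A.2.** *Under (1) there is a mixture $P=\sum_kw_kN(\mu_k,I+\Gamma_k)$ on $\mathbb R^s$, with at most $K$ components, such that:*

- *(a) $\sum_kw_k\|\mu_k\|^2=m$ and $\|\Gamma_k\|_2\le1/2$. The entries of $\mu_k$ and $\Gamma_k$ are bounded by $\beta$ and $\beta^2$, respectively.*
- *(b) The series $G(u)=\mathbb E_Pe^{\langle u,Y\rangle-\|u\|^2/2}$ has no terms of degree $1,\dots,2t-1$.*
- *(c) $G$ is nearly one.*
- *(d) The weights are of order $1/K$, and $\Delta^2\ge cm$.*

*For $t\le3$ the $\Gamma_k$ can be taken equal. Under the modified condition in Theorem 2.1, (a) and (b) hold with equal $\Gamma_k$.*

*Proof.* Each construction uses a dimension $q\le K$ and a finitely supported random vector $\xi\in\mathbb R^q$, with $\mathbb E\xi\xi^\top=I$ and $\|\xi\|^2\le Cq$. Let $\theta=m/q$. Let $V=[v_1,\dots,v_q]$ have independent uniform entries in $\{\pm s^{-1/2}\}$, and write $x_l=\sqrt\theta\langle u,v_l\rangle$. The component means are $\sqrt\theta V\xi$, so their mean squared norm is $m$.

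Standard sub-Gaussian bounds give the following with probability $1-o(1)$:

- $\|V\|_2\le C$.
- All mean entries are at most $\beta$.
- The off-diagonal entries of $VV^\top$ are at most $C\sqrt{q\log s}/s$.
- $\|V(\xi-\xi')\|\ge\|\xi-\xi'\|/2$ for all pairs of support points.

*General construction, $t\ge2$.* Take $(g,h)$ from Lemma A.1. Take the largest $k$ with $2\cdot2^{k(t-1)}\le K$, and put $q=\lfloor2^k/b\rfloor$, so that $q^{t-1}\asymp K$. Restrict the code (F3) to $qb$ randomly chosen coordinates, arranged in $q$ blocks of length $b$. Write its words as signs and multiply them all by one uniformly random sign vector $\tau$.

Each resulting word $\zeta=(\zeta^1,\dots,\zeta^q)$ defines a component, with

$$\xi_l=g(\zeta^l),\qquad\Gamma=\theta\sum_l\{h(\zeta^l)-1\}v_lv_l^\top.$$

The components have equal weights. Condition (1) makes $\theta$ a small constant or less, so (a) holds.

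For $B\subset[b]$, let $\psi_B(x)$ be the Fourier coefficient at $B$ of $\zeta\mapsto\exp\{xg(\zeta)+x^2(h(\zeta)-1)/2\}$. The coefficient of $x^r$ in this function has degree at most $r$ in $\zeta$, so $\psi_B=O(x^{|B|})$. Averaging over the code retains exactly the dual words $A=(A_1,\dots,A_q)$. Thus $G=\Phi H$, where

$$\Phi=\prod_l\psi_\emptyset(x_l),\qquad H=\sum_{A\ \text{dual}}\tau^A\prod_{l:A_l\ne\emptyset}\frac{\psi_{A_l}(x_l)}{\psi_\emptyset(x_l)}.\tag{4}$$

By Lemma A.1, $\Phi$ has no terms of degree $1,\dots,R$. Since the dual distance is at least $2t$, $H$ has no terms of degree $1,\dots,2t-1$. This proves (b).

A dual word of weight $w$ is determined by any $w-t+1$ of its positions, because two completions would differ in at most $2t-2$ positions. Hence at most $Cq^{r-t+1}$ dual words have weight at most $r$. For $2t\le r\le R$, a coefficient of $H$ of degree $r$ is a centered polynomial in $\tau$ of degree at most $r$. Its variance is at most

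$$Cq^{r-t+1}(\theta/s)^r\le C(m/s)^r/K.$$

By (F1) and a union bound over $Cs^R$ coefficients, $H$ is nearly one with probability $1-o(1)$. This proves (c).

For (d), fix a bit of the block on which $g$ has a nonzero coefficient $\alpha$. By (F3) and the random choice of coordinates, any two words differ at this bit in at least $q/4$ blocks, except with probability $K^2e^{-cq}$. In each such block, independently over $\tau$, the two values of $g$ differ by at least $2|\alpha|$ with probability at least $1/2$. Thus $\|\xi-\xi'\|^2\ge cq$ for all pairs, except with probability $2K^2e^{-cq}$. This probability is small for $K\ge C$, so all the required events hold for some realization.

*Common covariance, $t=2$.* Use instead $b=1$, $g=\zeta_1$ and $h=0$, so that $\Gamma=-\theta VV^\top$. Formula (4) and the analysis of $H$ are unchanged. Now

$$\log\Phi=\sum_l(\log\cosh x_l-x_l^2/2).$$

This starts in degree four, and its coefficients of degree $r$ are $O((m/s)^{r/2}/q)$. As $q\asymp K$, the series $\Phi$ is nearly one.

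*Common covariance, $t=1$.* Use the same $\xi$ as for $t=2$, with no restriction on $\theta$, and take $\Gamma=-(m/s)I$. This multiplies $G$ by $\exp\{\theta u^\top(VV^\top-(q/s)I)u/2\}$. The matrix in the exponent has zero diagonal and entries at most $C(m/s)\sqrt{(\log s)/q}$. So this factor is nearly one, and there is no term of degree one.

*Common covariance, $t=3$.* Take the largest $q=2^k$ with $2q^2+2q\le K$, and $\Gamma=-\theta VV^\top$. We thin a classical rule of Stroud (1971). With probability $(q-2)^2/(q+2)^2$, let

$$\xi=\sqrt{(q+2)/(q-2)}\,\zeta,$$

where $\zeta$ is uniform on the shifted code for $t=3$. With the remaining probability $8q/(q+2)^2$, let $\xi$ be uniform on the points $\pm\sqrt{(q+2)/2}\,e_l$.

Direct computation gives $\mathbb E\xi_l^2=1$, $\mathbb E\xi_l^4=3$, and $\mathbb E\xi_l^2\xi_{l'}^2=1$ for $l\ne l'$. All other nonconstant moments of degree at most five vanish. This proves (b).

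The code part is nearly one as in the case $t=2$, because $1/q\asymp K^{-1/2}$ and its squared scale is $1+O(1/q)$. The axis part has weight $O(1/q)$ and coefficients $O((m/s)^{r/2})$. This proves (c). In all three cases, (d) follows from (F3) and the explicit support points.

*Common covariance, $t\ge4$.* By (F4), choose $2^b$ numbers that match $2t-1$ Gaussian moments. Take the largest $q=2^k$ with $q^{2t-1}\le K$. The values on $\mathbb F_q$ of a uniform polynomial of degree below $2t-1$ are $(2t-1)$-wise independent. Use $b$ bits of each value to select $\xi_l$ among the $2^b$ numbers, and take $\Gamma=-\theta VV^\top$. Then (a) and (b) hold. ∎

### A.3 Proof of Theorem 2.1

Norms and inner products of functions are taken under the standard Gaussian law. Let $\Lambda_k$ and $\Lambda$ be the likelihood ratios of the $k$-th component and of $P$. Write $\Lambda|_O$ for the likelihood ratio of the marginal on $O$. Put $o_0=\lceil4D/\eta^2\rceil$.

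**Lemma A.3.** *For every $O$, we have $\|\Lambda_k|_O\|^2\le e^{|O|}$. If $|O|\le o_0$, then $\|\Lambda_k|_O\|^2\le8$ and $\|\Lambda|_O-1\|^2\le1/(4n)$.*

*Proof.* For $\|\Gamma\|_2\le1/2$, the likelihood ratio of $N(\mu,I+\Gamma)$ has squared norm

$$\det(I-\Gamma^2)^{-1/2}e^{\mu^\top(I-\Gamma)^{-1}\mu}\le e^{\|\Gamma\|_F^2+2\|\mu\|^2}.$$

This gives the first claim.

Replacing $(\mu,\Gamma)$ by $(\gamma\mu,\gamma^2\Gamma)$ multiplies the Hermite part of degree $r$ by $\gamma^r$. Suppose the dimension is $o$ and the entries are bounded by $\beta$ and $\beta^2$. Taking $\gamma^2=1/(2o\beta^2)$ gives

$$\|\text{Hermite part of degree }r\|^2\le4(2o\beta^2)^r.\tag{5}$$

By convexity, (5) also holds for mixtures. For $o\le o_0$ we have $2o\beta^2\le s^{-\eta/2}$, which gives the second claim.

Finally, $\|\Lambda|_O-1\|^2=\sum_\alpha\alpha!\,G_\alpha^2$, summed over nonzero multi-indices supported on $O$, where $G_\alpha$ are the coefficients of $G$. By Lemma A.2 for degrees up to $R$, and by (5) above $R$, this is at most

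$$Co_0^R(\log s)^C(m/s)^{2t}/K+8s^{-\eta(R+1)/2}\le1/(4n).$$

The last step uses (1) and the choice of $R$. Under the modified condition, (b) and (5) instead give the bound $8(2o_0\beta^2)^{2t}\le1/(4n)$. ∎

Embed $P$ in $\mathbb R^p$ through a uniform injection $\pi:[s]\to[p]$, with independent standard noise on the other features. Let $O$ be the intersection of the images of two independent injections $\pi,\pi'$. Then

$$\mathbb E|O|=s^2/p,\qquad\mathbb P(|O|\ge o)\le(s^2/p)^o\le p^{-2\eta o}.\tag{6}$$

A function of the features in the image of $\pi$ and a function of those in the image of $\pi'$ share only Hermite indices supported on $O$. Their inner product is thus bounded by the product of the norms of their conditional expectations given the features in $O$. We use this repeatedly.

*Part 1.* With probability $1/2$, the prior takes $M=0$ and identity covariance. Otherwise it takes the embedded mixture with independent labels. Define

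$$g^\pi_{ji}(Y)=\Big(\sum_kw_k\mu_{kj}\Lambda_k(Y_i)\Big)\prod_{i'\ne i}\Lambda(Y_{i'}),\qquad\Xi^2=\sum_{j,i}\big\|(\mathbb E_\pi g^\pi_{ji})^{\le D}\big\|^2,$$

where the superscript denotes projection onto degree at most $D$. Under the second half of the prior, a degree-$D$ estimator $f$ satisfies $\mathbb E\langle f,M\rangle\le\|f\|\,\Xi$.

Expand $\Xi^2$ as an average over $\pi,\pi'$. Only indices $j\in O$ contribute. If $|O|\le o_0$, Lemma A.3 bounds each term by $8\beta^2(1+1/(4n))^n\le16\beta^2$. Otherwise, (5) in dimension $ns$ bounds each term by $8\beta^2(2ns)^D$. Since $2ns\le p^{1/\eta}$, (6) gives

$$\Xi^2\le16n\beta^2s^2/p+8ns\beta^2p^{D/\eta-2\eta o_0}=o(nm).$$

The Bayes risk is therefore at least

$$\tfrac12\big(\|f\|^2+nm-2\|f\|\,\Xi\big)\ge\tfrac12(nm-\Xi^2).$$

*Part 2.* Fix the random seed. Run the algorithm with every query answered by its standard Gaussian mean $a_0$, and let $f$ be the output.

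Suppose such an answer is invalid under $\pi$, where the true mean is $a$. Since $a_0(1-a_0)\le a(1-a)+|a-a_0|$, we get

$$|a-a_0|^2>\frac{a_0(1-a_0)}{2n}\ge\frac{\operatorname{Var}\phi}{2n},$$

with the variance taken under the standard Gaussian. Let $\mathcal B$ be the set of such $\pi$ with a given sign of $a-a_0$. Cauchy–Schwarz and Lemma A.3 give

$$\frac1{2n}\le\big\|\mathbb E[\Lambda^\pi-1\mid\mathcal B]\big\|^2\le\frac1{4n}+\frac{\mathbb E[e^{|O|};\,|O|>o_0]}{\mathbb P(\mathcal B)^2}.$$

By (6), $\mathbb P(\mathcal B)^2\le4np^{-\eta o_0}\le4p^{-7D}$. Hence all $p^D$ answers are valid on a set $\mathcal G$ of injections of probability $1-o(1)$. Let the oracle give the Gaussian answer whenever it is valid. Then the output is $f$ for every $\pi\in\mathcal G$.

Again by Lemma A.3 and (6),

$$\Xi_1^2:=\Big\|\mathbb E_\pi\Big[1_{\mathcal G}\sum_kw_k\mu_k\Lambda_k\Big]\Big\|^2\le\beta^2\,\mathbb E\big[|O|e^{|O|}\big]=o(m).$$

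The risk under pure noise plus the average risk over $\pi$ is thus at least

$$\|f\|^2+m/2-2\|f\|\,\Xi_1\ge m/2-\Xi_1^2.$$

Averaging over the seed completes the proof. ∎

### A.4 Proof of Theorem 2.2

Consider the run with the true $s,K$ and a given $t\le T$. Write $\rho_t=K^{1/t}+\ell^2s(K/n)^{1/(2t)}$. Let $n_k$ be the size of cluster $k$, and call the cluster *large* if $n_k\ge C\ell$.

If a large cluster exists, then with probability $1-C/n$ each fold contains at least $n/4$ observations and at least $n_k/4$ members of every large cluster. The next two lemmas are conditional on such a split.

**Lemma A.4.** *With probability $1-C/n$, we have $|\hat S|\le Cs$ and $\sum_{i\in I_1}\|(M_i)_{\hat S^c}\|^2\le Cn\rho_t$.*

*Proof.* With the stated probability, all noise entries are at most $\lambda$ in absolute value. Then the features selected initially lie in $S$. All other features lie in the fixed set $U_0=\{j:\max_{i\in I_1}|M_{ji}|\le3\lambda\}$. By (F1), we may also assume that all entries of $\widehat{\mathcal T}-\mathbb E\widehat{\mathcal T}$ on $U_0^{2t}$ are at most $\delta$ in absolute value.

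For the current $U$, put $\mathcal M=|I_1|^{-1}\sum_{i\in I_1}(M_i)_U^{\otimes2t}$ and $F=\|\mathcal M\|_F$. A feasible $X$ defines a linear functional on forms of degree $2t$ that is nonnegative on squares. We have

$$x^{2t}\le_{\rm sos}\tfrac12\{(x+y)^{2t}+(x-y)^{2t}\}\le_{\rm sos}2^{2t-1}(x^{2t}+y^{2t}).$$

Also $\mathbb E\langle X,\varepsilon_i^{\otimes2t}\rangle=(2t-1)!!\langle X,\Sigma_{z_i}^{\otimes t}\rangle\le(2t-1)!!\operatorname{tr}X$. Since the noise is symmetric, it follows that

$$\langle X,\mathcal M\rangle-s^t\delta\le\langle X,\widehat{\mathcal T}\rangle\le2^{2t-1}\langle X,\mathcal M\rangle+\tau_0/2.\tag{7}$$

As a matrix, $\mathcal M$ is positive semidefinite of rank at most $K$, and it has at most $s^{2t}$ nonzero entries. So $\operatorname{tr}\mathcal M\le\sqrt KF$ and $\|\mathcal M\|_1\le s^tF$. If $F>0$, then $\mathcal M/F$ is feasible. In all cases the optimal value $\mathrm{val}$ of (2) satisfies $\mathrm{val}\ge F-s^t\delta$.

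Suppose $\mathrm{val}\le\tau_0$. Then $F\le2\tau_0$, and Jensen's inequality gives

$$|I_1|^{-1}\sum_{i\in I_1}\|(M_i)_U\|^2\le(\operatorname{tr}\mathcal M)^{1/t}\le(2\sqrt K\tau_0)^{1/t}\le C\rho_t.$$

Suppose instead $\mathrm{val}>\tau_0$. Then $F\le\frac32\mathrm{val}$. Let $X_S$ be the restriction of the optimizer to $S^{2t}$. By (7), $\mathrm{val}/2\le2^{2t-1}\|X_S\|_FF$, so $\|X_S\|_F\ge4^{-t}/2$. Hence $\sum_{j\in S}y_j\ge c\sum_jy_j$.

The inequality $\sum_{j\in S}\omega_j\ge c\sum_j\omega_j$ holds initially and is therefore preserved. It gives $|\hat S|\le\sum_j\omega_j\le s/c$. ∎

**Lemma A.5.** *Suppose $|\hat S|\le Cs$. With probability $1-C/n$, the dictionary contains candidates $\nu_k$ such that*

$$\sum_{k\ \mathrm{large}}n_k\big\{\|\nu_k-(\mu_k)_{\hat S}\|^2+\operatorname{pen}(\nu_k)\big\}\le Cn\rho_t.$$

*Proof.* The noise in $I_2$ is independent of $\hat S$. We restrict all vectors to $\hat S$.

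Let $t=1$. The noise matrix has squared spectral norm at most $C(n+s+\ell)$ with the stated probability. So the rank-$K$ approximation has squared Frobenius error at most $CK(n+s+\ell)\le Cn\rho_1$. The true means form a $K$-means solution of this cost, so the approximate solution also has squared error at most $Cn\rho_1$. Let $\nu_k$ be the center nearest to $\mu_k$. The claim follows because $I_2$ contains at least $n_k/4$ members of each large cluster.

Let $t\ge2$. Fix a large cluster, with center $\mu$ and covariance $\Sigma$. Let $a$ be the largest power of two not exceeding its size in $I_2$, so that $a\ge n_k/8$. Let $J$ consist of its first $a$ members in $I_2$.

*A moment certificate.* Write $\varepsilon_i=\Sigma^{1/2}g_i$ with $g_i$ standard normal. Let $\phi_i=(\Sigma^{1/2})^{\otimes t}\mathrm{He}_t(g_i)$, where $\mathrm{He}_t$ is the Hermite tensor. Then $\mathbb E\phi_i\phi_i^\top\preceq t!\,I$. By (F1), $\|\phi_i\|^2\le C(d\ell)^t$ for all $i$ with high probability. Applying (F2) to the truncated $\phi_i$ gives, with probability $1-C/n^2$,

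$$\Big\|\sum_{i\in J}\phi_i\phi_i^\top\Big\|_2\le C(a+d^t\ell^{t+1}).$$

Put $x=\langle\varepsilon_i,v\rangle$ and $\sigma^2=v^\top\Sigma v$. Then $\langle\phi_i,v^{\otimes t}\rangle=\sigma^t\mathrm{He}_t(x/\sigma)$. For large $C$, the binary form

$$C\{\sigma^{2t}\mathrm{He}_t(x/\sigma)^2+\sigma^{2t}\}-x^{2t}$$

is nonnegative and even in $\sigma$. It therefore equals $P_0+\sigma^2P_1$, where $P_0,P_1$ are sums of squares of polynomials in $(x,\sigma^2)$. So it is a sum of squares in $v$. Summing over $J$ and using $\sigma^{2t}\le_{\rm sos}\|v\|^{2t}$ yields

$$\sum_{i\in J}\langle\varepsilon_i,v\rangle^{2t}\le_{\rm sos}aB_a\|v\|^{2t}.\tag{8}$$

*Mass on the cluster.* By (8), the point $w=1_J$, $\nu=\mu$ satisfies (3) for some $Q$. First-order optimality of $x$ gives

$$\sum_{i\in J}x_i\ge\sum_ix_i^2\ge a^2/N.$$

*Accuracy.* Put $u=\nu-\mu$ and $W=\sum_{i\in J}w_i$. For $i\in J$, we have $\|u\|^2=\langle\varepsilon_i,u\rangle-\langle Y_i-\nu,u\rangle$. Raise this to the power $2t$, multiply by $w_iW$, and sum over $i\in J$. Apply $(x-y)^{2t}\le_{\rm sos}2^{2t-1}(x^{2t}+y^{2t})$, and then (8) and (3) with $v=u$. This gives

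$$\tilde{\mathbb E}\big[W^2\|u\|^{4t}\big]\le4^taB_a\,\tilde{\mathbb E}\big[W\|u\|^{2t}\big].$$

All terms discarded here are sums of squares of degree at most $4t+4$, modulo $w_i^2=w_i$. By Cauchy–Schwarz, $\tilde{\mathbb E}[W\|u\|^{2t}]\le4^taB_a$.

For $x_i>0$, the functional $\tilde{\mathbb E}_if=\tilde{\mathbb E}[w_if]/x_i$ is a pseudo-expectation. Put $e=\hat\nu_i-\mu=\tilde{\mathbb E}_iu$. Then

$$\|e\|^{4t}\le\tilde{\mathbb E}_i\langle e,u\rangle^{2t}\le\|e\|^{2t}\,\tilde{\mathbb E}_i\|u\|^{2t}.$$

Hence $\sum_{i\in J}x_i\|\hat\nu_i-\mu\|^{2t}\le4^taB_a$. By Markov's inequality, the ball of radius $r_a$ about $\mu$ has mass at least $a^2/(2N)$. Every $\hat\nu_i$ in that ball is eligible to be kept, so some kept point lies within $5r_a$ of $\mu$.

*Summation.* We have

$$25r_a^2+32\log(4N/a)\le C(n/n_k)^{1/t}+Cs\ell^2(n/n_k^2)^{1/t}.$$

Multiply by $n_k$ and sum over large clusters. Since $t\ge2$, concavity bounds the total by $CnK^{1/t}+Cns\ell^2(K^2/n)^{1/t}$. This is at most $Cn\rho_t$ because $K^3\le n$. ∎

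**Lemma A.6.** *Condition on the split and on the data in $I_1\cup I_2$. For any dictionary and any choice of vectors $\nu_i$ from it,*

$$\tfrac12\,\mathbb E\sum_{i\in I_3}\|\hat M_i-M_i\|^2\le\sum_{i\in I_3}\big\{\|\nu_i-M_i\|^2+\operatorname{pen}(\nu_i)\big\}+16\log(Tnp).$$

*Proof.* The $2r_a$-balls about kept points are disjoint and the total mass is $a$. So at most $2N/a$ points are kept at level $a$. Hence the candidates from Step 2 satisfy $\sum e^{-\operatorname{pen}/16}\le1/2$.

Let $A_i(y)=2\langle\varepsilon_i,y\rangle-\|y\|^2/2$, so that $\mathbb Ee^{A_i(y)/4}\le1$. For a given dictionary, let

$$Z_i=\sup_\nu\{A_i(\nu-M_i)-\operatorname{pen}(\nu)\}.$$

The supremum of $A_i(\nu-M_i)$ over vectors supported on a set $J$ equals $2\|(\varepsilon_i)_J\|^2+A_i(-(M_i)_{J^c})$. By Cauchy–Schwarz, its exponential moment at $1/16$ is at most $2^{|J|/4}$. Therefore

$$\mathbb Ee^{Z_i/16}\le\tfrac12+\sum_J2^{|J|/4}(ep)^{-3(|J|+1)}\le1.$$

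By independence, the maximum of $\sum_iZ_i$ over the $Tnp$ dictionaries has expectation at most $16\log(Tnp)$.

Comparing the criterion of Step 3 at $\hat M$ and at $(\nu_i)$ gives

$$\tfrac12\sum_i\|\hat M_i-M_i\|^2\le\sum_i\big\{\|\nu_i-M_i\|^2+\operatorname{pen}(\nu_i)-2\langle\varepsilon_i,\nu_i-M_i\rangle\big\}+\max\sum_iZ_i.$$

Take expectations. ∎

We now apply Lemma A.6. For large clusters, use the candidates of Lemma A.5. Together with Lemma A.4, their total cost is at most $Cn\rho_t$.

For the at most $CK\ell$ remaining observations, use $\nu_i=M_i$. Their total cost is at most $CKs\ell^2\le Cn\rho_t$.

On the exceptional event, of probability $C/n$, use $\nu_i=M_i$ for all $i$. This adds $Cs\ell\le Cn\rho_t$ to the expectation. Summing over the three rotations and minimizing over $t$ proves the risk bound.

Each round of Step 1 removes at least one feature from $U$, and every program has size $(np)^{O(T^2)}$. This proves the bound on the running time. ∎

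## Appendix B. Proofs for Section 3

**Proof of Theorem 3.1.** Let $T=\lceil1/\eta\rceil+1$. Let $C$ be the largest constant of Theorem 2.1 over $t\le T$, with $\eta/4$ in place of $\eta$. Put

$$a_0=\infty,\qquad a_t=K^{1/t},\qquad b_t=s(K/n)^{1/(2t)}(D\log s)^{-C}.$$

Then $a_t$ decreases and $b_t$ increases in $t$. Let $t^*$ be the least $t$ with $b_t\ge a_t$, which is equivalent to $\{s(D\log s)^{-C}\}^{2t}\ge nK$. Since $nK\le s^{1+1/\eta}$, we have $t^*\le T$.

Consequently, restricting the minimum in $\rho(\ell^2)$ to $t\le T$ changes it by at most a factor of two. Part 1 follows from Theorem 2.2.

By the definition of $t^*$,

$$\min_t(a_t+b_t)\le2\min(a_{t^*-1},b_{t^*}).$$

This minimum is also at most $a_1+b_1\le s^{1-\eta/4}$. So (1) holds for $t=t^*$, with $m$ a small constant multiple of the minimum. This proves part 2.

If $nK\le s^{6-\eta}$, then $t^*\le3$ and the instances have a common covariance. For general $n$, use the last statement of Theorem 2.1 with $t=\max(4,\lceil1/\eta\rceil)$. Then $sn^{-1/(2t)}(D\log s)^{-C}\ge s^{1/3}$, so we may take $m=cK^{1/(2t-1)}$. ∎

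**Proof of Theorem 3.2.** *Part 1.* Let $\tilde M$ be the fitted $K$-means matrix. Then $\|\tilde M-M\|_F\le C\|\hat M-M\|_F$. Map each fitted center to the nearest true center. The number $B$ of observations that receive a wrong label in this way is at most $4\|\tilde M-M\|_F^2/\Delta^2$.

If the map misses $j$ true centers, then $jn_{\min}\le B$. Reassigning $j$ fitted centers turns the map into a permutation and creates at most $jn_{\max}$ further errors. Thus $nd_H\le B(1+n_{\max}/n_{\min})$. Apply Theorem 3.1.

*Part 2.* Use the randomly embedded mixture of Lemma A.2, with $t=t^*$ and $m$ as above. Property (d) gives the weights and the separation. By the argument for part 2 of Theorem 2.1, with probability $1-o(1)$ the output is the classifier obtained under pure noise.

For any $k,k'$, equal or not, Lemma A.3 and (6) give

$$\big\|\mathbb E_\pi[\Lambda_k\otimes\Lambda_{k'}]-1\big\|^2\le\mathbb E\big[e^{2|O|};\,O\ne\emptyset\big]=o(1).$$

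So a pair drawn from components $k,k'$, averaged over $\pi$, is within $o(1)$ in total variation of a pair of pure noise vectors. The probability of equal labels is therefore the same, up to $o(1)$, for all $k,k'$. ∎

## References

- Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.*
- Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. *COLT*.
- Carpentier, A. and Verzelen, N. (2026). Low-degree lower bounds for clustering in moderate dimension. arXiv:2602.23023.
- d'Aspremont, A., El Ghaoui, L., Jordan, M. and Lanckriet, G. (2007). A direct formulation for sparse PCA using semidefinite programming. *SIAM Review*.
- Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*.
- Diakonikolas, I., Kane, D., Karmalkar, S., Pensia, A. and Pittas, T. (2022). List-decodable sparse mean estimation via difference-of-pairs filtering. arXiv:2206.05245.
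- Diakonikolas, I., Kane, D., Pittas, T. and Zarifis, N. (2023). SQ lower bounds for learning bounded covariance GMMs. arXiv:2306.13057.
- Dillon, T. (2025). Fixed-strength spherical designs. arXiv:2502.06002.
- Even, B., Giraud, C. and Verzelen, N. (2025). Computational lower bounds in latent models: clustering, sparse-clustering, biclustering. arXiv:2506.13647.
- Feldman, V., Grigorescu, E., Reyzin, L., Vempala, S. and Xiao, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. *J. ACM*.
- Hopkins, S. and Li, J. (2018). Mixture models, robustness, and sum of squares proofs. *STOC*.
- Kanungo, T., Mount, D., Netanyahu, N., Piatko, C., Silverman, R. and Wu, A. (2004). A local search approximation algorithm for k-means clustering. *Comput. Geom.*
- Karmalkar, S., Klivans, A. and Kothari, P. (2019). List-decodable linear regression. *NeurIPS*.
- Kothari, P., Steinhardt, J. and Steurer, D. (2018). Robust moment estimation and improved clustering via sum of squares. *STOC*.
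- Kuperberg, G. (2006). Numerical cubature using error-correcting codes. *SIAM J. Numer. Anal.*
- Liu, A. and Li, J. (2022). Clustering mixtures with almost optimal separation in polynomial time. *STOC*.
- Löffler, M., Wein, A. and Bandeira, A. (2022). Computationally efficient sparse clustering. *Inf. Inference*.
- MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland.
- O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.
- Raghavendra, P. and Yau, M. (2020). List decodable learning via sum of squares. *SODA*.
- Schramm, T. and Wein, A. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.*
- Seymour, P. and Zaslavsky, T. (1984). Averaging sets: a generalization of mean values and spherical designs. *Adv. Math.*
- Stroud, A. H. (1971). *Approximate Calculation of Multiple Integrals*. Prentice-Hall.
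- Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*
- Welch, L. (1974). Lower bounds on the maximum cross correlation of signals. *IEEE Trans. Inform. Theory*.
- Yao, D., Xie, F. and Xu, Y. (2022). Bayesian sparse Gaussian mixture model in high dimensions. arXiv:2207.10301.
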